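\documentclass[aps,pra,onecolumn,letterpaper]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\ev}[1]{\langle#1\rangle}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}
\title{Three-particle correlations and the energy of a lowest Landau level vortex lattice beyond Bogoliubov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry the expansion of the energy of a bosonic vortex lattice in the lowest Landau level one order beyond Bogoliubov theory. At large filling factor $\nu$, a trial state with pair and triplet correlations has energy per vortex $\frac12\beta\nu^2-e_1\nu+e_2+o(1)$, uniformly in the number of vortices, where $e_2$ is given by an explicit convergent integral. We prove a matching lower bound in two cases. The first is the thermodynamic limit of a lattice pinned by a potential whose depth is a fraction $\mathcal O(1/\nu)$ of the chemical potential; the pinning adds a known constant to $e_2$. The second is an unpinned gas of $N$ bosons on suitable hexagonal tori with $o(N^{1/3})$ vortices.
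\end{abstract}

\maketitle

\section{Introduction}

A rapidly rotating gas of $N$ bosons in the lowest Landau level (LLL) forms a triangular lattice of $M$ vortices when the filling factor $\nu=N/M$ is large. Numerical studies indicate that correlations melt the lattice when $\nu$ falls to a few~\cite{CWG,Cooper}. Baharian and Baym~\cite{BB} expressed the Bogoliubov state of one vortex as a series in Jastrow factors, and found that a single such factor lowers the energy of a vortex lattice by a relative amount $\mathcal O(N^{-1})$. Correlating pairs throughout the lattice gains much more. Bogoliubov theory~\cite{Sinova,Matveenko} predicts a relative reduction $\mathcal O(\nu^{-1})$, whose coefficient was evaluated by Kwasigroch and Cooper~\cite{KC}. These authors also optimized pair states numerically for up to $90$ vortices. Because the depletion diverges with the size of the system, they estimated that the quartic terms omitted by Bogoliubov theory are negligible only for $M\ll\nu$.

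On the rigorous side, Lieb, Seiringer and Yngvason~\cite{LSY} showed that the mean-field energy of the trapped gas is correct up to a relative error $\mathcal O(\nu^{-1/5})$. Di Fratta and Slastikov~\cite{DS1,DS2} recently proved that the triangular lattice is optimal within mean-field theory, using the sharp Fourier bounds that establish its universal optimality~\cite{OpenAI}.

Here we determine the term that follows the Bogoliubov energy. A simple example shows why pairs are not enough. Write a slowly varying Bose field as $\sqrt\nu+(P+i\Theta)/\sqrt2$, so that the density is $\nu+\sqrt{2\nu}\,P+(P^2+\Theta^2)/2$. Pair correlations narrow the distribution of $P$ and widen that of $\Theta$. In a vortex lattice $\ev{\Theta^2}\sim\ln M$, so the term $\Theta^2/2$ costs an energy $\sim\ln^2M$ per vortex. The shift $P\to P-\Theta^2/(2\sqrt{2\nu})$ removes this cost. Its generator is cubic in $\Theta$, and therefore correlates three particles at a time.

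In this paper we include all three-particle correlations. We work on a hexagonal torus with $M=n^2$ vortices, $n$ odd. Let $E_U$ be the exact ground state energy in a co-rotating optical lattice of strength $U\ge0$, in the units of Sec.~\ref{model}, where the chemical potential is $\beta\nu$ to leading order and $\beta\simeq1.1596$ is the Abrikosov parameter. Let
\beq
E_B=M\big[\tfrac12\beta\nu^2-e_1(M)\,\nu\big]
\eeq
be the Bogoliubov energy, with $e_1(M)$ given by \Eqref{e1}. Equation~\eqref{e2} defines a number $e_2(M)$, which we show has a finite limit $e_2$ as $M\to\infty$. We prove the following statements.

(i) There is a $\kappa>0$ such that, as $\nu\to\infty$ and uniformly in $M$,
\beq
E_0\le E_B+M\big[e_2(M)+\mathcal O(\nu^{-\kappa})\big].
\label{res1}
\eeq

(ii) There is a constant $U_0$ such that, for each fixed $U>U_0$ and along every sequence with $\nu\to\infty$ and $M\to\infty$,
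\beq
E_U=E_B+M\big[e_2+U\bar V+o(1)\big],
\label{res2}
\eeq
with $\bar V$ given by \Eqref{Vbar}. In particular, the thermodynamic limit may be taken first.

(iii) If $M\to\infty$ with $M=o(N^{1/3})$, and $n$ has no prime factor congruent to $1$ modulo $3$ (for example, $n=3^j$), then
\beq
E_0=E_B+M\big[e_2+o(1)\big].
\label{res3}
\eeq

To our knowledge $e_2$ has not been obtained before, even formally. The closest results are the cancellation of infrared divergences at two loops in the classical thermal theory of the Abrikosov lattice~\cite{Rosenstein}, and the third-order energy estimates for the nonrotating dilute gas~\cite{Caraci,Brooks}, which also use cubic unitary transformations.

Section~\ref{model} sets up the model and states the external result on which we rely. In Sec.~\ref{pairs} we separate the Bogoliubov energy from the Hamiltonian by an exact identity. In Sec.~\ref{triplets} we find the optimal triplet correlations, and in Sec.~\ref{lower} we obtain the lower bounds. Appendix~\ref{appIR} contains the infrared estimates, Appendix~\ref{appTrial} evaluates the trial state, and Appendices~\ref{appLimit} and~\ref{appFree} prove the estimates used in Sec.~\ref{lower}.

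\section{Basic Model}
\label{model}

We consider bosons with contact repulsion in the LLL at the critical rotation rate, where the gas is uniform. The unit of area is the area per vortex. The unit of energy is the two-dimensional coupling constant divided by this area, which is $2V_0$ in the notation of Ref.~\cite{BB}. Let $\Lambda$ be the triangular lattice with unit cell area and spacing $d=(4/3)^{1/4}$. The gas lives on the torus $\mathbb R^2/n\Lambda$. Throughout, $C$ denotes positive constants independent of $N$ and $M$, and $x\asymp y$ means $C^{-1}y\le x\le Cy$.

We write plane waves as $e^{2\pi ik\wedge r}$, where $\wedge$ is the cross product and $k\in n^{-1}\Lambda$. The reciprocal vectors $G$ of the vortex lattice are then the points of $\Lambda$ itself. The LLL projection of a plane wave is $e^{-\pi k^2/2}T_k$, where the magnetic translations obey $T_kT_l=e^{i\pi k\wedge l}T_{k+l}$. Let $\rho_k$ be the sum of $T_k$ over the particles. Then~\cite{GMP}
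\beq
H=\frac12\int\psi^{\dagger2}\psi^2\,d^2r=\frac1{2M}\sum_ke^{-\pi k^2}\big(\rho_k^\dagger\rho_k-N\big),
\qquad
[\rho_k,\rho_l]=2i\sin(\pi k\wedge l)\,\rho_{k+l}.
\label{H}
\eeq

Let $\varphi_0$ be the Abrikosov wave function with zeros on $\Lambda$ and unit mean density; we impose the boundary conditions that it satisfies. It obeys $T_G\varphi_0=\chi_G\varphi_0$, where $\chi_G=1$ for $G\in2\Lambda$ and $\chi_G=-1$ otherwise. Put $\varphi_k=T_k\varphi_0$, and let $a_k$ annihilate a particle in $\varphi_k/\sqrt M$. We choose representatives $p$ of $n^{-1}\Lambda$ modulo $\Lambda$ in the hexagonal Brillouin zone, symmetrically under $p\to-p$. They label an orthonormal basis, with occupations $n_p$, and
\beq
\rho_k=\sum_pe^{i\pi k\wedge p}a^\dagger_{k+p}a_p,\qquad
a^\dagger_{p+G}=\chi_Ge^{-i\pi p\wedge G}a_p^\dagger,\qquad
\rho_G=\chi_G\sum_pe^{2\pi iG\wedge p}n_p.
\label{bloch}
\eeq
An integral without a stated domain runs over the zone, which has unit area. The sign $\equiv$ denotes equality modulo $\Lambda$.

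The pinned Hamiltonian is $H+U\cV$, where
\beq
\cV=\sum_{|G|=d}(N+\rho_G)=\sum_pV(p)\,n_p,\qquad V(p)=\sum_{|G|=d}\big[1-\cos(2\pi G\wedge p)\big]\asymp p^2.
\eeq
Up to a constant, $\cV$ is a triangular optical lattice with its maxima at the vortices.

We use the self-duality of the LLL structure factor found by Haldane~\cite{Haldane}. The $M^2$ unitaries $T_l$, with $l$ taken modulo $n\Lambda$, are an orthogonal basis of one-particle operators. Hence the exchange of two particles equals $M^{-1}\sum_lT_l^\dagger\otimes T_l$. For a radial Schwartz function $\phi$, multiplying $\sum_k\phi(k)T_k^\dagger\otimes T_k$ by the exchange replaces $\phi$ by its Fourier transform $\hat\phi$, by Poisson summation. Exchange acts trivially on bosons, so
\beq
\sum_k\phi(k)\big(\rho_k^\dagger\rho_k-N\big)=0\qquad\text{if }\hat\phi=-\phi.
\label{dual}
\eeq
For such $\phi$, Poisson summation also gives
\beq
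\sum_G\phi(p+G)=-\sum_G\phi(G)\cos(2\pi p\wedge G),\qquad\sum_G\phi(p+G)e^{-2\pi ip\wedge G}=0,
\label{poisson}
\eeq
and in particular $\sum_G\phi(G)=0$.

Our external input is the following computer-assisted theorem of Ref.~\cite{OpenAI}. For every $t>0$ there is a real radial Schwartz function $f_t$ with
\beq
f_t(k)\le e^{-\pi tk^2},\qquad\hat f_t(k)\ge0,\qquad\text{with equality in both for }k\in\Lambda\setminus\{0\}.
\label{magic}
\eeq
Moreover, $\hat f_1(k)\ge C^{-1}(d-|k|)^2$ for $|k|\le d$. These statements are recorded in Proposition~4.1 and in the proof of Lemma~4.2 of Ref.~\cite{FP}. As in the mean-field analysis of Ref.~\cite{DS2}, we form the weight
\beq
h(k)=e^{-\pi k^2}-f_1(k)+\hat f_1(k)\ge0.
\eeq
It vanishes on $\Lambda\setminus\{0\}$, and $h(0)=\sum_Ge^{-\pi G^2}=\beta$ by \Eqref{poisson}. By smoothness there is a $d_+>d$ such that
\beq
h(k)\ge C^{-1}(|k|-d)^2\qquad\text{for }|k|\le d_+.
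\label{hlow}
\eeq

From now on, $q$ and $p_i$ denote nonzero zone momenta, and a vector $k\notin\Lambda$ is written $k=q+G$. Equation~\eqref{dual} allows us to replace the Gaussian in \Eqref{H} by $h$, which gives
\beq
H=\frac{\beta N^2}{2M}-\frac N{2M}\sum_kh(k)+H',\qquad H'=\sum_{k\notin\Lambda}R_k^\dagger R_k,\qquad R_k=\chi_G\sqrt{\frac{h(k)}{2M}}\,\rho_k=R_{-k}^\dagger.
\label{sos}
\eeq

\section{Correlations in the Bogoliubov ground state of the lattice}
\label{pairs}

We label states by the occupations of the modes $q\neq0$, whose total is $\cN\le N$~\cite{LNSS}. For $k\notin\Lambda$,
\beq
\rho_k=a_k^\dagger\sqrt{N-\cN}+\sqrt{N-\cN}\,a_{-k}+\rho_k^{(2)},
\label{HP}
\eeq
where $\rho_k^{(2)}$ is the part of \Eqref{bloch} that does not involve the condensate. Accordingly $R_k=\sqrt\nu R_k^{(1)}+R_k^{(2)}+R_k^{(3)}$. Here $R_k^{(1)}=\chi_G\sqrt{h(k)/2}\,\sigma_k$ with $\sigma_k=a_k^\dagger+a_{-k}$, the term $R_k^{(2)}$ comes from $\rho_k^{(2)}$, and $R_k^{(3)}$ is the remainder. We use the same superscripts for linear combinations of the $R_k$.

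The Bogoliubov matrix elements are
\begin{align}
A_q&=\sum_Gh(q+G)=2\sum_Ge^{-\pi(q+G)^2}-\beta,\notag\\
B_q&=\sum_Gh(q+G)e^{-2\pi iq\wedge G}=\sum_Ge^{-\pi(q+G)^2-2\pi iq\wedge G},
\end{align}
where the second forms follow from \Eqref{poisson}. Write $B_q=|B_q|e^{2i\gamma_q}$ with $\gamma_{-q}=\gamma_q\in(-\pi/2,\pi/2]$, and define
\beq
c_q^\dagger=e^{i\gamma_q}a_q^\dagger,\qquad P_q=\frac{c_q^\dagger+c_{-q}}{\sqrt2},\qquad\Theta_q=\frac{i(c_q^\dagger-c_{-q})}{\sqrt2},\qquad\alpha_k=\pi q\wedge G+\gamma_q.
\eeq
Then $R_k^{(1)}=\xi_kP_q-\zeta_k\Theta_q$, where $\xi_k=\sqrt{h(k)}\cos\alpha_k$ and $\zeta_k=\sqrt{h(k)}\sin\alpha_k$. For fixed $q$, the vectors $\xi$ and $\zeta$, indexed by $k\in q+\Lambda$, are orthogonal, with $\|\xi\|^2=(A_q+|B_q|)/2$ and $\|\zeta\|^2=(A_q-|B_q|)/2$. We set
\beq
\epsilon_q=2\|\xi\|\,\|\zeta\|=\sqrt{A_q^2-|B_q|^2},\qquad\lambda_q^2=\frac{\|\xi\|}{\|\zeta\|},\qquad u_q=\frac{\lambda_q+\lambda_q^{-1}}2,\qquad v_q=\frac{\lambda_q-\lambda_q^{-1}}2.
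\eeq
The Tkachenko frequency is $\nu\epsilon_q$, and the quasiparticles are $b_q=u_qc_q+v_qc_{-q}^\dagger$. In terms of these,
\beq
\sigma_k=s_kb_q^\dagger+s_k^*b_{-q},\qquad s_k=\chi_G\big(\lambda_q^{-1}\cos\alpha_k-i\lambda_q\sin\alpha_k\big).
\eeq
Appendix~\ref{appIR} shows that
\beq
\epsilon_q\asymp q^2,\qquad\lambda_q\asymp|q|^{-1},\qquad|s_k|\le C(1+|k|).
\label{IR}
\eeq
The quasiparticle vacuum is $\Omega\propto\exp[-\frac12\sum_q(v_q/u_q)c_q^\dagger c_{-q}^\dagger]|0\rangle$, where $|0\rangle$ is the mean-field state. Its expansion in the number of pairs is the lattice counterpart of the Jastrow series of Ref.~\cite{BB}.

We now apply the linear combinations that diagonalize the Bogoliubov problem to the \emph{exact} operators $R_k$. Let $\mu_k=\xi_k/\|\xi\|-i\zeta_k/\|\zeta\|$, and let $\Pi$ project onto the vectors orthogonal to $\xi$ and $\zeta$. Define
\beq
Q_q=\sum_{k\in q+\Lambda}\mu_kR_k,\qquad Z_k=(\Pi R)_k,\qquad\text{so that}\qquad R_k=\tfrac12\mu_k^*Q_q+\tfrac12\mu_kQ_{-q}^\dagger+Z_k.
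\label{QZ}
\eeq
Their linear parts are $Q_q^{(1)}=\sqrt{\epsilon_q}\,b_{-q}$ and $Z_k^{(1)}=0$. By orthogonality,
\beq
H'=\cG+\frac12\sum_q[Q_q,Q_q^\dagger],\qquad\cG=\sum_qQ_q^\dagger Q_q+\sum_{k\notin\Lambda}Z_k^\dagger Z_k\ge0.
\label{Gdef}
\eeq
For $k,l\in q+\Lambda$, Eqs.~\eqref{H} and~\eqref{bloch} give $[R_k,R_l^\dagger]=-(i/M)(\xi_k\zeta_l-\xi_l\zeta_k)\sum_pe^{2\pi i(k-l)\wedge p}n_p$. Therefore
\begin{gather}
[Q_q,Q_q^\dagger]+[Q_{-q},Q_{-q}^\dagger]=\frac4M\sum_pw_q(p)\,n_p\le2\nu\epsilon_q,\label{comm}\\
w_q(p)=\frac1{\epsilon_q}\sum_{k,l\in q+\Lambda}h(k)h(l)\sin^2[\pi q\wedge(k-l)]\cos[2\pi(k-l)\wedge p],\label{w}
\end{gather}
where we used $w_q(p)\le w_q(0)=\epsilon_q/2$. Put $D(p)=M^{-1}\sum_q[w_q(0)-w_q(p)]$ and $\cD=\sum_pD(p)n_p$. Equation~\eqref{sos} becomes the exact identity
\beq
H=E_B+\cG-\cD,
\label{exact}
\eeq
valid for all $N$ and $M$, with
\beq
e_1(M)=\frac1{2M}\Big[\beta+\sum_q(A_q-\epsilon_q)\Big].
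\label{e1}
\eeq
Reference~\cite{KC} finds $2e_1(\infty)\simeq0.5036$. We have $0\le D\le CV$, and $D/V$ converges uniformly as $M\to\infty$ (Appendix~\ref{appIR}). We denote the limit of $D$ by $D_\infty$.

\section{Extension to three-particle correlations}
\label{triplets}

To go beyond $E_B$ we must make $\cG$ as small as possible. The linear parts of $Q_q$ and $Z_k$ annihilate $\Omega$, but the quadratic parts create two quasiparticles:
\beq
R_k^{(2)}\Omega=\frac1{2\sqrt M}\sum_{p+p'\equiv k}\Gamma_k(p,p')\,b_p^\dagger b_{p'}^\dagger\Omega,\qquad
\Gamma_k(p,p')=-\chi_G\chi_{G'}\sqrt{\frac{h(k)}2}\big(e^{-i\vartheta}u_pv_{p'}+e^{i\vartheta}u_{p'}v_p\big).
\label{Gamma}
\eeq
Here $p,p'\neq0$, $k=q+G=p+p'+G'$, and $\vartheta=\pi p\wedge p'+\pi(p-p')\wedge G'+\gamma_p-\gamma_{p'}$, as follows from \Eqref{bloch}. For a triple $p_1+p_2+p_3\equiv0$ we write $\epsilon_i=\epsilon_{p_i}$, $\lambda_i=\lambda_{p_i}$, and
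\beq
\tau_1=\sum_{k\in-p_1+\Lambda}\mu_k\Gamma_k(p_2,p_3),
\eeq
with $\tau_2$ and $\tau_3$ defined cyclically. A primed sum runs over all such ordered triples.

Consider the state $\Omega+\nu^{-1/2}\Omega_1$, where
\beq
\Omega_1=\frac1{6\sqrt M}\sideset{}{'}\sum S(p_1,p_2,p_3)\,b_{p_1}^\dagger b_{p_2}^\dagger b_{p_3}^\dagger\Omega
\label{Omega1}
\eeq
and $S$ is symmetric. At order $\nu^0$ the expectation of $\cG$ is
\beq
\sum_q\|Q_q^{(1)}\Omega_1+Q_q^{(2)}\Omega\|^2+\sum_k\|Z_k^{(2)}\Omega\|^2
=\frac1M\sideset{}{'}\sum\Big[\frac16\sum_{i=1}^3|\sqrt{\epsilon_i}\,S+\tau_i|^2+\frac12\|\Pi\,\Gamma(p_2,p_3)\|^2\Big].
\label{lsq}
\eeq
The minimum is at $S=-\sum_i\sqrt{\epsilon_i}\,\tau_i/\sum_i\epsilon_i$. By Lagrange's identity the bracket then equals
\beq
I(p_1,p_2,p_3)=\frac{\sum_{i<j}|\sqrt{\epsilon_i}\,\tau_j-\sqrt{\epsilon_j}\,\tau_i|^2}{6(\epsilon_1+\epsilon_2+\epsilon_3)}+\frac12\|\Pi\,\Gamma(p_2,p_3)\|^2.
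\label{I}
\eeq

Without triplets, that is, for $S=0$, \Eqref{lsq} grows like $M\ln^2M$, because $|\tau_1|\asymp\lambda_2\lambda_3$ at small momenta (Appendix~\ref{appTrial}). The combinations in \Eqref{I} behave better, because they are matrix elements of commutators of densities. Such a commutator is again a density, and a density creates a soft quasiparticle with the bounded amplitude $s_k$. This gives (details in Appendix~\ref{appIR})
\beq
0\le I\le\frac C{p_1^2+p_2^2+p_3^2},
\label{Ibound}
\eeq
which is integrable. Including the expectation of $-\cD$ in $\Omega$, we arrive at
\beq
e_2(M)=\frac1{M^2}\sideset{}{'}\sum I-\frac1M\sum_qD(q)v_q^2
\;\longrightarrow\;
e_2=\iint I\,d^2p_1\,d^2p_2-\int D_\infty(q)\,v_q^2\,d^2q.
\label{e2}
\eeq

The state $\Omega+\nu^{-1/2}\Omega_1$ holds only one triplet, which is too few for a large lattice. Our trial state is
\beq
\Psi_{\rm tr}\propto\mathbf 1(\cN\le N)\,e^{iK_1/\sqrt\nu}\,e^{iK_2/\sqrt\nu}\,\Omega,
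\label{trial}
\eeq
where $K_1$ and $K_2$ are cubic, $i(K_1+K_2)\Omega\simeq\Omega_1$, and the squeezing $\lambda_q$ is capped at $\nu$. Each $K_j$ is a polynomial in mutually commuting quadratures. The commutator series for each exponential therefore terminates, and Wick's theorem bounds all errors uniformly in $M$. Appendix~\ref{appTrial} shows that in this state
\beq
\frac{\ev{\cG}}M=\frac1{M^2}\sideset{}{'}\sum I+\mathcal O(\nu^{-\kappa}),\qquad
\frac1M\sum_p\omega(p)\ev{n_p}=\frac1M\sum_q\omega(q)v_q^2+\mathcal O(\nu^{-\kappa})\quad(\omega=D,V).
\label{trialres}
\eeq
With \Eqref{exact}, this proves (i). It also proves the upper bounds in (ii) and (iii), with
\beq
\bar V=\int V(q)\,v_q^2\,d^2q.
\label{Vbar}
\eeq

\section{Optimality of the correlated state}
\label{lower}

A lower bound cannot assume a condensate, since the Bogoliubov depletion diverges with $M$. We work with the densities alone. Consider a sequence, with $\nu,M\to\infty$, of normalized $N$-particle eigenvectors $\Psi$ of the translations by $\Lambda$, such that
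\beq
\ev{\cG}+\ev{\cV}\le CM.
\label{apriori}
\eeq
In Appendix~\ref{appLimit} we prove that for every such sequence
\begin{align}
\liminf\frac{\ev{\cG}}M&\ge\iint I\,d^2p_1\,d^2p_2,\label{lscG}\\
\liminf\frac1M\sum_p\omega(p)\ev{n_p}&\ge\int\omega(q)\,v_q^2\,d^2q,\label{lscn}\\
\liminf\frac1{NM}\sum_{k\notin\Lambda}\omega(k)\|\rho_k\Psi\|^2&\ge\int_{\mathbb R^2}\omega(k)\,|s_k|^2\,d^2k.\label{lscS}
\end{align}
Here $\omega\ge0$ is any continuous function, periodic in \Eqref{lscn} and rapidly decreasing in \Eqref{lscS}. The reason for \Eqref{lscG} is that the $Q_q$ and $Z_k$ do not commute. Their commutators fix exactly the combinations in \Eqref{I}, in every state obeying \Eqref{apriori}.

To prove (ii), put $U_0=\sup_pD_\infty(p)/V(p)$ and let $U>U_0$. Choose a ground state of $H+U\cV$ that is an eigenvector of the lattice translations. By \Eqref{exact},
\beq
E_U-E_B=\ev{\cG}+\sum_p\big[UV(p)-D(p)\big]\ev{n_p}.
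\eeq
For large $M$ the bracket is at least $C^{-1}V(p)$, and the left side is at most $CM$ by \Eqref{trialres}. Thus \Eqref{apriori} holds, and replacing $D$ by $D_\infty$ costs $o(M)$. Equations~\eqref{lscG} and~\eqref{lscn}, with $\omega_0=UV-D_\infty$, give the lower bound in \Eqref{res2}.

The argument also determines the density at the vortex cores. The upper bound forces convergence in \Eqref{lscn} for $\omega_0$. Applying \Eqref{lscn} to $C\omega_0\pm\omega$ then gives convergence for every continuous periodic $\omega=\mathcal O(p^2)$. Taking $\omega(p)=|\varphi_p(0)|^2=|\varphi_0(p)|^2$, we find that at every core of this ground state
\beq
\ev{\psi^\dagger\psi}\to\int|\varphi_0(q)|^2v_q^2\,d^2q>0.
\eeq
This is the Bogoliubov value, evaluated as $1.23$ in Ref.~\cite{KC}. For the pinned lattice it thus remains asymptotically exact even when $M\gg\nu$.

Without pinning we must show that the lattice holds itself in place. Appendix~\ref{appFree} proves that, under the hypotheses of (iii) and for each $0<\eta<1/8$, there are normalized states with
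\beq
\ev{H}\le E_0+C\eta^{-2},\qquad\limsup\frac{\ev{\cV}}M\le\frac{\bar V}{1-2\eta}.
\label{free}
\eeq
We insert these states in $\ev{H}\ge E_U-U\ev{\cV}$, use (ii), and let $\eta\to0$. This proves (iii). It also shows that $e_2$ does not depend on the choice of the auxiliary function $f_1$.

\section{Conclusion}

Pair correlations account for the term of order $\nu$ in the energy per vortex, but the Bogoliubov state leaves an infrared divergence at the next order. Three-particle correlations cancel this divergence, and what remains is the constant $e_2$ of \Eqref{e2}. The state~\eqref{trial} attains this energy at every system size, and it is optimal to this order in cases (ii) and (iii).

We have not proved the matching lower bound for the unpinned gas in the thermodynamic limit. That would require following the position and orientation of the lattice as they drift across the sample. We have also not evaluated $e_2$ numerically, or included the inhomogeneity of a trap. A numerical value of $e_2$ would allow a comparison with the energies of quantum Hall liquids near the melting transition.

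\appendix

\section{Infrared bounds}
\label{appIR}

Lagrange's identity for $\xi$ and $\zeta$ gives
\beq
\epsilon_q^2=2\sum_{k,l\in q+\Lambda}h(k)h(l)\sin^2[\pi q\wedge(k-l)].
\label{eps}
\eeq
Since $h$ is a nonnegative Schwartz function that vanishes at each $G\ne0$,
\beq
h(q+G)\le C_m\,q^2(1+|G|)^{-m}\qquad(G\neq0)
\label{hup}
\eeq
for every $m$. Hence $\epsilon_q\le Cq^2$. For the reverse bound, let $0,G_1,G_2$ be the vertices of an elementary triangle containing $q$. Then $2q\cdot G_i\ge|q|d$ and $|q|\le d/\sqrt3$, so $d-|q-G_i|\ge C^{-1}|q|$. By \Eqref{hlow}, $h(q)\ge C^{-1}$ and $h(q-G_i)\ge C^{-1}q^2$. Also $\sum_i\sin^2(\pi q\wedge G_i)\ge C^{-1}q^2$. These terms of \Eqref{eps} give $\epsilon_q\ge C^{-1}q^2$.

Next, $\sqrt{\epsilon_q}\,\lambda_q=\sqrt2\,\|\xi\|\asymp1$, so $\lambda_q\asymp|q|^{-1}$. The function $B_q$ is smooth and even with $B_0=\beta$, so $\gamma_q=\mathcal O(q^2)$ and $|\sin\alpha_k|\le C|q|(1+|k|)$. This proves \Eqref{IR}.

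By \Eqref{w}, the Fourier coefficients of $w_q(p)$ in $p$ are nonnegative and decrease rapidly, uniformly in $q$. They are continuous for $q\neq0$, so their averages over $q$ converge as $M\to\infty$. Since $1-\cos(2\pi G\wedge p)\le CG^2V(p)$, it follows that $0\le D\le CV$ and that $D/V$ converges uniformly.

To bound $I$, we note that direct commutation using \Eqref{bloch} gives, for $k,l\notin\Lambda$,
\beq
[\sigma_k,\rho_l^{(2)}]+[\rho_k^{(2)},\sigma_l]=2i\sin(\pi k\wedge l)\,\sigma_{k+l},
\label{lie}
\eeq
with the convention $\sigma_G=0$. Let $X=\sum_kx_kR_k$ and $Y=\sum_ly_lR_l$, each sum running over one coset of $\Lambda$. By \Eqref{IR} and the Cauchy--Schwarz inequality,
\beq
\sqrt M\,\big|\ev{\Omega,b_p\big([X^{(1)},Y^{(2)}]+[X^{(2)},Y^{(1)}]\big)\Omega}\big|
\le C\sum_{k,l}|x_ky_l|\sqrt{h(k)h(l)}\,(1+|k+l|)\le C\|x\|\,\|y\|.
\label{commbound}
\eeq
Taking $X=Q_{-p_1}$, $Y=Q_{-p_2}$ and $p=p_3$ gives $|\sqrt{\epsilon_1}\tau_2-\sqrt{\epsilon_2}\tau_1|\le C$, and likewise for the other pairs. Taking $X=Q_{-p_2}$, $p=p_3$, and $y$ in the range of $\Pi$ on the coset $-p_1+\Lambda$ gives $\sqrt{\epsilon_2}\,\|\Pi\Gamma(p_2,p_3)\|\le C$. The same holds with $\epsilon_3$. Since $\epsilon_1\le C(\epsilon_2+\epsilon_3)$, \Eqref{Ibound} follows.

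By \Eqref{Ibound}, triples with all $|p_i|<r$ contribute $\mathcal O(r^2)$ to \Eqref{e2}, uniformly in $M$. Elsewhere $I$ is bounded, and continuous outside a set of measure zero. The function $D(q)v_q^2$ is bounded. Hence the Riemann sums in \Eqref{e2} converge.

\section{Expansion terms of the trial state}
\label{appTrial}

\emph{The cap.} In this Appendix we replace $\lambda_q$ by $\min(\lambda_q,\nu)$ and $\epsilon_q$ by $2\|\xi\|^2/\lambda_q^2$. We redefine $b_q$, $\Omega$, $s_k$, $\Gamma$, $\tau_i$, $S$ and $I$ accordingly, but keep $Q_q$, $Z_k$ and $D$ fixed. Only momenta $|q|\le C/\nu$ are affected, and there $\epsilon_q$ increases. Now
\beq
Q_q^{(1)}=\sqrt{\epsilon_q}\,b_{-q}+\mathcal O(\nu^{-2})\,\Theta_q,\qquad\frac1M\sum_q\lambda_q^2\le C\ln\nu.
\label{cap}
\eeq
The bound on $s_k$ persists, and the extra term in $Q_q^{(1)}$ contributes $\mathcal O(\nu^{-2}\lambda_p)=\mathcal O(\nu^{-1})$ to the left side of \Eqref{commbound}. Hence \Eqref{Ibound} still holds. The cap therefore changes the sums on the right of \Eqref{trialres} by $\mathcal O(\nu^{-2}\ln\nu)$.

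\emph{The triplet amplitude.} Put $F=2^{3/2}S/(\lambda_1\lambda_2\lambda_3)$, with $S$ the minimizer of \Eqref{lsq}. Equation~\eqref{Gamma} gives $|\tau_1|\le C\lambda_2\lambda_3$, so $\sqrt{\epsilon_i}\,|\tau_i|\le C\epsilon_i\lambda_1\lambda_2\lambda_3$. Thus $|F|\le C$.

Call $q$ soft if $|q|\le q_1=\nu^{-\delta}$, where $\delta>0$ is small and fixed, and hard otherwise. Suppose that all three momenta are soft. They then add to zero exactly, and $G'=G$ in \Eqref{Gamma}. By \Eqref{hup}, the components of $\Gamma(p_2,p_3)$ with $G\neq0$ have total norm $\mathcal O(q_1)\lambda_2\lambda_3$. For $G=0$ we have $\vartheta=\mathcal O(q_1^2)$, while $u$ and $v$ both equal $\frac12\lambda[1+\mathcal O(q_1^2)]$. Orthogonality of $\xi$ and $\zeta$, with \Eqref{hup}, gives $|\zeta_q|\le C|q|\,\|\zeta\|$ for the $G=0$ component, so $\mu_q=1+\mathcal O(q_1)$. Using $\sqrt{\epsilon_q}\lambda_q=\sqrt{2\beta}+\mathcal O(q_1^2)$, we obtain
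\beq
\tau_1=-\sqrt{\beta/8}\,\lambda_2\lambda_3\,[1+\mathcal O(q_1)],\qquad F=1/\sqrt2+\mathcal O(q_1).
\label{soft}
\eeq
This value of $F$ reproduces the shift of $P$ described in the Introduction.

\emph{The generators.} Let $\Theta'_q=\Theta_q$ for soft $q$, and $\Theta'_q=(\Theta_q-\lambda_q^2P_q)/\sqrt2$ for hard $q$. The $\Theta_q$ commute among themselves, as do the $\Theta_q'$, and both families obey $\Theta_q^\dagger=\Theta_{-q}$. The creation part of $\Theta_q$ is $i\lambda_qb_q^\dagger/\sqrt2$. That of a hard $\Theta'_q$ has an additional factor $e^{i\pi/4}$. Define
\beq
K_1=\frac1{6\sqrt M}\sideset{}{'}\sum F_1\,\Theta_{p_1}\Theta_{p_2}\Theta_{p_3},\qquad
K_2=\frac1{6\sqrt M}\sideset{}{'}\sum F_2\,\Theta'_{p_1}\Theta'_{p_2}\Theta'_{p_3}.
\eeq
These are self-adjoint if $F_j=F_j^\sharp$, where $F^\sharp(p_1,p_2,p_3)=F(-p_1,-p_2,-p_3)^*$. No contractions occur in $K_j\Omega$, because no $p_i$ vanishes. Thus $i(K_1+K_2)\Omega$ has the form \eqref{Omega1}, with $F$ replaced by $F_1+e^{i\pi m/4}F_2$, where $m$ is the number of hard momenta in the triple. For $m=1,2,3$ we take
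\beq
F_2=\frac{F-F^\sharp}{2i\sin(\pi m/4)},\qquad F_1=F-e^{i\pi m/4}F_2.
\eeq
These are bounded, satisfy $F_j=F_j^\sharp$, and reproduce $F$. For $m=0$ we take $F_1=1/\sqrt2$ and $F_2=0$. By \Eqref{soft} and $\epsilon_i\lambda_i^2\le C$, this raises \Eqref{lsq} above its minimum by at most $CMq_1^2\ln^2\nu$.

\emph{The errors.} Call a family $Y_q$ a field if it is a sum of a bounded number of terms
\beq
M^{(1-j)/2}\sum_{p_1+\dots+p_j\equiv q}y(p_1,\dots,p_j)\,x_{p_1}\cdots x_{p_j},\qquad x_p\in\{c_p^\dagger,c_{-p}\},
\eeq
of bounded degree $j$, with $|y|\le Cq_1^{-C}$. We allow $y$ to be a square-summable vector indexed by $G$. Substituting fields for the $x_p$ gives another field. In $\|Y_q\Omega\|^2$, each Wick pairing of a term of degree $j$ has $j$ lines, and a line of momentum $p$ is bounded by $\lambda_p^2$. Summing over $q$ and dropping any remaining momentum constraint, we obtain from \Eqref{cap}
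\beq
\frac1M\sum_q\|Y_q\Omega\|^2\le Cq_1^{-C}(\ln\nu)^C.
\label{wick}
\eeq
The exponents here do not depend on $\delta$.

Let $\mathcal U=e^{iK_1/\sqrt\nu}e^{iK_2/\sqrt\nu}$. The commutator $[x_q,K_j]$ is a field and commutes with $K_j$. Conjugation by each exponential therefore sends $x_q$ to $x_q+i\nu^{-1/2}[x_q,K_j]$ exactly. It follows that
\begin{align}
\mathcal U^\dagger\sqrt\nu R^{(1)}\mathcal U&=\sqrt\nu R^{(1)}+i[R^{(1)},K_1+K_2]+\nu^{-1/2}(\text{field}),\notag\\
\mathcal U^\dagger R^{(2)}\mathcal U&=R^{(2)}+\nu^{-1/2}(\text{field}).
\label{conjR}
\end{align}
We extend \Eqref{HP} to $\cN>N$ by setting the square root to zero there. It then differs from $\sqrt N$ by at most $\cN/\sqrt N$, so for any vector $\Phi$,
\beq
\|R_k^{(3)}\Phi\|\le\sqrt{h(k)/2\nu}\,\big(\|a_k^\dagger(\cN/M)\Phi\|+\|(\cN/M)a_{-k}\Phi\|\big).
\eeq
The two operators on the right are fields, and remain so after conjugation by $\mathcal U$.

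The vectors $Q_q\,\mathcal U\Omega$ and $Z_k\,\mathcal U\Omega$ thus equal $\mathcal U$ applied to the vectors in \Eqref{lsq}, with $\Omega_1$ replaced by $i(K_1+K_2)\Omega$, up to errors of total squared norm $CM\nu^{-1}q_1^{-C}(\ln\nu)^C$. Similarly, $\mathcal U^\dagger c_q\,\mathcal U=c_q+\nu^{-1/2}(\text{field})$ gives the expectations of $\cD$ and $\cV$. For small $\delta$, this proves \Eqref{trialres} for the state $\mathcal U\Omega$.

Finally, $\mathbf 1(\cN\le N)$ commutes with the extended $R_k$ and with the $n_p$, and $\mathbf 1(\cN>N)\le\nu^{-1}\cN/M$. Multiplying a field by $\cN/M$ gives a field. Also, \Eqref{wick} for the field $\mathcal U^\dagger c_q^\dagger(\cN/M)\mathcal U$ bounds $\ev{\cN^3}/M^3$. The vectors $Q_q\,\mathcal U\Omega$ and $Z_k\,\mathcal U\Omega$ are, up to the errors just estimated, of the form $\mathcal UY_q\Omega$ with $Y_q$ a field. Hence the projection in \Eqref{trial} changes the squared norm, and the expectations of $\cG/M$, $\cD/M$ and $\cV/M$, by at most $C\nu^{-1}q_1^{-C}(\ln\nu)^C$. This completes the proof of \Eqref{trialres}.

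\section{Limit of the density fluctuations}
\label{appLimit}

Here we prove Eqs.~\eqref{lscG}--\eqref{lscS}. The method is a quantum central limit construction of the kind introduced in Ref.~\cite{GVV}.

\emph{The structure factor.} Define
\beq
\cK=\frac1{2N}\sum_{|G|=d}\big(N^2-\rho_G^\dagger\rho_G\big)=\frac1{2N}\sum_{p,p'}V(p-p')\,n_pn_{p'}.
\eeq
Then $\cK\le2\cV$, and $0\le N^2-\rho_G^\dagger\rho_G\le CG^2N\cK$ for every $G$. For $\hat\phi=-\phi$, \Eqref{dual} reads
\beq
\sum_{k\notin\Lambda}\phi(k)\rho_k^\dagger\rho_k=\sum_G\phi(G)\big(N^2-\rho_G^\dagger\rho_G\big)+N\sum_k\phi(k).
\label{dual2}
\eeq
Take $\phi=e^{-\pi k^2/t}-te^{-\pi tk^2}$. For $t$ above a fixed $t_0$, \Eqref{hlow} gives $\frac12e^{-\pi k^2/t}\le\phi+Cth$. The right side of \Eqref{dual2} is at most $Ct^2(N\cK+NM)$. Multiplying by $t^{-3}$ and summing over $t=2^jt_0$, we obtain the operator inequality
\beq
\sum_{k\notin\Lambda}(1+|k|)^{-6}\rho_k^\dagger\rho_k\le C(N\cK+NM+MH')\le C(N\cK+NM+M\cG).
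\label{Sbound}
\eeq
The last step uses Eqs.~\eqref{Gdef} and~\eqref{comm}. Under \Eqref{apriori}, the expectation of the right side is at most $CNM$.

\emph{Local operators.} Call $X=M^{-1}\sum_kX(k)\rho_k$ local if each norm $\|X\|_m=\sup_k(1+|k|)^m|X(k)|$ stays bounded along the sequence. The product of the underlying one-particle operators has a twisted convolution as its coefficient, with norm at most $C_m\|X\|_m\|Y\|_m$ for $m\ge3$. In particular, commutators of local operators are local. Put
\beq
\bar X=\sum_G\chi_GX(G),\qquad X^{(1)}=M^{-1/2}\sum_{k\notin\Lambda}X(k)\sigma_k.
\eeq
Taking the expectation of a commutator in $\varphi_0$ shows that $\overline{[X,Y]}=[X^{(1)},Y^{(1)}]$.

The vectors $\rho_k\Psi$ belonging to different cosets of $\Lambda$ are orthogonal. We apply the Cauchy--Schwarz inequality within each coset and use \Eqref{Sbound}. For the lattice terms we use $\|(\rho_G-\chi_GN)\Psi\|^2\le CG^2N\ev{\cV}$. The result is
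\beq
\|(X-\nu\bar X)\Psi\|\le C\sqrt\nu\qquad\text{for local }X.
\label{lln}
\eeq
If $Y$ is local and anti-Hermitian, the commutator series converges in each norm $\|\cdot\|_m$, and
\beq
e^{-Y/\sqrt\nu}Xe^{Y/\sqrt\nu}=X+\nu^{-1/2}[X,Y]+\nu^{-1}X',\qquad X'\text{ local}.
\label{conj}
\eeq

For $x\in\Lambda$, the operators
\beq
\mathsf Q_x=M^{-1/2}\sum_qe^{2\pi iq\wedge x}Q_q,\qquad\mathsf Z_{G,x}=M^{-1/2}\sum_qe^{2\pi iq\wedge x}Z_{q+G}=\mathsf Z_{-G,x}^\dagger
\eeq
are local, and
\beq
\|\mathsf Q_x\Psi\|^2+\sum_G\|\mathsf Z_{G,x}\Psi\|^2=\ev{\cG}/M\le C.
\label{site}
\eeq

\emph{The limiting Fock space.} Let $\mathcal F$ be the Fock space of continuum modes $b_q$, with vacuum $\Omega$. Put $\mathsf b_x=\int e^{2\pi iq\wedge x}\sqrt{\epsilon_q}\,b_{-q}\,d^2q$. For a finitely supported complex function $g$ on $\Lambda$, define
\beq
\Psi_g=\exp\Big[\nu^{-1/2}\sum_x\big(g_x\mathsf Q_x^\dagger-g_x^*\mathsf Q_x\big)\Big]\Psi,\qquad
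\Omega_g=\exp\Big[\sum_x\big(g_x\mathsf b_x^\dagger-g_x^*\mathsf b_x\big)\Big]\Omega.
\eeq
The $\Omega_g$ span a dense subspace of $\mathcal F$, since $\epsilon_q>0$ almost everywhere. Equations~\eqref{lln}--\eqref{site} imply, with errors that tend to zero in norm,
\beq
\nu^{-1}X\Psi_g\simeq\bar X\Psi_g,\qquad
\nu^{-1/2}\mathsf Q_y\Psi_g\simeq\sum_xg_x[\mathsf b_y,\mathsf b_x^\dagger]\,\Psi_g,\qquad
\nu^{-1/2}\mathsf Z_{G,y}\Psi_g\simeq0.
\label{coh}
\eeq
By the middle relation, $\ev{\Psi_{sg},\Psi_{g'}}$ obeys the same linear differential equation in $s\in[0,1]$ as $\ev{\Omega_{sg},\Omega_{g'}}$, up to a uniform $o(1)$. Integrating it first with $g'=0$ and then in general gives $\ev{\Psi_g,\Psi_{g'}}\to\ev{\Omega_g,\Omega_{g'}}$.

We say that a bounded sequence $\Phi$ has the weak limit $\Phi_\infty\in\mathcal F$ if $\ev{\Psi_g,\Phi}\to\ev{\Omega_g,\Phi_\infty}$ for all $g$. By a diagonal argument and the Riesz representation theorem, every bounded sequence has a weak limit along a subsequence, and $\|\Phi_\infty\|\le\liminf\|\Phi\|$ along it. We pass to subsequences freely. If also $\|\Phi\|\to\|\Phi_\infty\|$, we call the limit strong. In that case $\Phi$ is approximated in norm by fixed finite combinations of the $\Psi_g$. Its inner product with any weakly convergent sequence therefore converges to the inner product of the limits. By \Eqref{coh}, $\nu^{-1/2}\mathsf Q_y^\dagger\Psi_g$ tends strongly to $\mathsf b_y^\dagger\Omega_g$; to compute its norm, apply the first relation to $[\mathsf Q_y,\mathsf Q_y^\dagger]$.

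Now let $X$ be local with $\bar X=0$. By \Eqref{lln}, $\nu^{-1/2}X\Psi$ is bounded; call its weak limit $\Phi_X$. We have $\ev{\mathsf Q_z^\dagger\Psi,X\Psi}=\ev{[\mathsf Q_z,X]}+\ev{X^\dagger\Psi,\mathsf Q_z\Psi}$, and the last term is $\mathcal O(\sqrt\nu)$. Therefore
\beq
\ev{\mathsf b_z^\dagger\Omega,\Phi_X}=\lim\,[\mathsf Q_z^{(1)},X^{(1)}].
\label{one}
\eeq
In other words, the one-quasiparticle part of $\Phi_X$ is the continuum limit of $X^{(1)}\Omega$.

\emph{Proof of \Eqref{lscG}.} Let $\Xi_x$ be the weak limit of $\mathsf Q_x\Psi$, which is bounded by \Eqref{site}. By translation invariance, its two-quasiparticle part is
\beq
\frac12\iint e^{2\pi i(p+p')\wedge x}\,\tilde\tau(p,p')\,b_p^\dagger b_{p'}^\dagger\Omega\;d^2p\,d^2p',
\eeq
with $\tilde\tau$ symmetric, square integrable and independent of $x$. Put $\tilde\tau_1=\tilde\tau(p_2,p_3)$, and so on cyclically. Define $\tilde\Gamma_G(p,p')$ in the same way from $\mathsf Z_{G,x}\Psi$.

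Take $X=[\mathsf Q_y,\mathsf Q_x]$, for which $\bar X=0$. The inner product of $\Psi_g$ with $\nu^{-1/2}X\Psi$ gives, in the limit,
\beq
\ev{\mathsf b_y^\dagger\Omega_g,\Xi_x}-\ev{\mathsf b_x^\dagger\Omega_g,\Xi_y}=\ev{\Omega_g,\Phi_X}.
\eeq
We take $g$ supported at the origin and extract the term linear in $g$. The right side is then given by Eqs.~\eqref{one} and~\eqref{lie}, as a Riemann sum whose terms are bounded by \Eqref{commbound}. We obtain
\beq
\iint e^{-2\pi i(p_1\wedge y+p_2\wedge x)}\sqrt{\epsilon_3}\,\Big[(\sqrt{\epsilon_1}\tilde\tau_2-\sqrt{\epsilon_2}\tilde\tau_1)-(\sqrt{\epsilon_1}\tau_2-\sqrt{\epsilon_2}\tau_1)\Big]d^2p_1\,d^2p_2=0.
\eeq
This holds for all $x,y\in\Lambda$, so the bracket vanishes almost everywhere. The same argument with $X=[\mathsf Q_y,\mathsf Z_{G,x}]$, using the last relation in \Eqref{coh}, gives $\tilde\Gamma_G(p_2,p_3)=[\Pi\Gamma(p_2,p_3)]_{-p_1+G}$. By \Eqref{site} and Fatou's lemma,
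\beq
\liminf\frac{\ev{\cG}}M\ge\iint\Big[\frac16\sum_i|\tilde\tau_i|^2+\frac12\sum_G|\tilde\Gamma_G|^2\Big]d^2p_1\,d^2p_2.
\eeq
Lagrange's identity gives $(\sum_i\epsilon_i)\sum_i|\tilde\tau_i|^2\ge\sum_{i<j}|\sqrt{\epsilon_i}\tilde\tau_j-\sqrt{\epsilon_j}\tilde\tau_i|^2$. Hence the integrand is at least $I$.

\emph{Proof of \Eqref{lscn}.} Let $y(p)$ be smooth and periodic with $y(0)=0$, and put $\psi_y(r)=M^{-1/2}\sum_py(p)\varphi_p(r)a_p$. The operator $X=\psi^\dagger(r)\psi_y(r)$ is local. Indeed, the density $\psi^\dagger(r)\psi(r)$ is local, and multiplication by $y(p)$ is a rapidly convergent sum of the $T_G$. We have $\bar X=0$ and $X^{(1)}=\varphi_0(r)^*\psi_y(r)$, so \Eqref{one} gives
\beq
\|\Phi_X\|^2\ge|\varphi_0(r)|^2\int|y(q)\varphi_q(r)|^2v_q^2\,d^2q.
\eeq
For a finite combination $\Phi$ of the $\Psi_g$, we have $|\ev{\Phi,X\Psi}|\le\|\psi(r)\Phi\|\,\|\psi_y(r)\Psi\|$. By \Eqref{coh}, $\nu^{-1}\|\psi(r)\Phi\|^2\to|\varphi_0(r)|^2\|\Phi_\infty\|^2$. Thus $\|\Phi_X\|\le|\varphi_0(r)|\liminf\|\psi_y(r)\Psi\|$. We cancel $\varphi_0(r)$ and integrate $r$ over a unit cell using Fatou's lemma. This gives \Eqref{lscn} for $\omega=|y|^2$. Approximation from below gives the general case.

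\emph{Proof of \Eqref{lscS}.} For fixed $G$, take $X=M^{-1}\sum_q\sqrt{\omega(q+G)}\,\rho_{q+G}$. Then $\nu^{-1}\|X\Psi\|^2$ is the contribution of this $G$ to the left side of \Eqref{lscS}. By \Eqref{one}, $\|\Phi_X\|^2\ge\int\omega(q+G)|s_{q+G}|^2d^2q$. Summing over $G$ completes the proof.

\section{The lattice without pinning}
\label{appFree}

Here we prove \Eqref{free}. The hypothesis $M=o(N^{1/3})$ means $M^2=o(\nu)$.

\emph{Wave vectors up to the first shell.} In complex notation, $k=zd/n$ with $z$ an Eisenstein integer. Since $n$ has no prime factor congruent to $1$ modulo $3$, unique factorization shows that $|z|=n$ only when $z/n$ is a unit, that is, when $k\in\Lambda$. Hence $|k^2-d^2|\ge d^2/M$ for $k\notin\Lambda$. By \Eqref{hlow}, $h(k)\ge C^{-1}M^{-2}$ for such $k$ with $|k|\le d_+$.

Let $\omega\ge0$ be bounded, even, and supported in $|k|\le d_+$. We express $\rho_k$ through \Eqref{QZ}, noting that $|\mu_k|^2=2h(k)|s_k|^2/\epsilon_q$ and $\epsilon_q\ge C^{-1}M^{-1}$. We bound $\|Q_q^\dagger\Psi\|^2+\|Q_{-q}^\dagger\Psi\|^2$ by \Eqref{comm}. The triangle inequality then gives, for every normalized state,
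\beq
\Big[\sum_{k\notin\Lambda}\omega(k)\|\rho_k\Psi\|^2\Big]^{1/2}\le\Big[N\sum_{k\notin\Lambda}\omega(k)|s_k|^2\Big]^{1/2}+C_\omega\big[M^3\ev{\cG}\big]^{1/2}.
\label{Sup}
\eeq

\emph{Control of $\cK$ by the energy.} Take $\phi_t=e^{\pi td^2}(f_t-\hat f_t)$ in \Eqref{dual2}. By \Eqref{magic}, $\phi_t(k)\le e^{-\pi t(k^2-d^2)}$, with equality on $\Lambda\setminus\{0\}$. Therefore
\beq
2N\cK\le\sum_{k\notin\Lambda}\phi_t(k)\rho_k^\dagger\rho_k-N\sum_k\phi_t(k).
\label{Kid}
\eeq
For $|k|>d_+$ we have $\phi_t(k)\le\delta_t(1+|k|)^{-6}$, where $\delta_t\to0$ as $t\to\infty$. We bound these terms by \Eqref{Sbound} and the others by \Eqref{Sup}. For a fixed large $t$, the term $C\delta_tN\cK$ can be absorbed on the left. Using \Eqref{exact} and $\cD\le C\cV$, we find
\beq
\cK\le CM+C\frac{M^2}\nu\,\cG\le CM+C\frac{M^2}\nu\,\big(H-E_B+C\cV\big).
\label{Kframe}
\eeq

Both $H$ and $\cK$ are invariant under all magnetic translations. Hence \Eqref{Kframe} also holds with $\cV$ replaced by $\cV_p=\sum_{p'}V(p'-p)n_{p'}$. We apply this version, for $N-1$ particles, to $a_p\Psi$, sum over all $p$, and divide by $N$. This operation sends
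\beq
\cK\to\frac{N-2}{N-1}\,\cK,\qquad H\to\frac{N-2}N\,H,\qquad\cV_p\to2\cK.
\eeq
Moreover, $E_B(N-1)=\frac{N-2}NE_B(N)+\mathcal O(1)$. Since $M^2/\nu\to0$, we can absorb $\cK$ once more, and obtain the operator inequality
\beq
\cK\le CM+\varepsilon\,(H-E_B),\qquad\varepsilon\asymp M^2/\nu.
\label{Kglobal}
\eeq

\emph{Choice of a lattice position.} We use a standard localization in occupation numbers~\cite{LNSS}. Let $\theta(x)$ be $0$ for $x\le1-2\eta$, $\pi/2$ for $x\ge1-\eta$, and linear in between. Put $J_p=\sin\theta(n_p/N)$ and $J_\infty=\cos\theta(\max_pn_p/N)$. Their squares add to one, so $H-\sum JHJ=\frac12\sum[J,[J,H]]$.

The Hamiltonian changes each $n_p$, and their maximum, by at most $2$, and $\|H\|\le CN^2$. Each double commutator therefore has norm at most $C\eta^{-2}$. Those with different finite labels $p$ act in the mutually orthogonal subspaces $n_p>N/2$. Hence the whole sum has norm at most $C\eta^{-2}$.

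Apply this decomposition to a ground state that is an eigenvector of the lattice translations. At least one of the normalized pieces, which we call $\Psi$, has $\ev{H}\le E_0+C\eta^{-2}$. By (i) and \Eqref{Kglobal}, it has $\ev{\cK}\le CM$ for large $M$. On the range of $J_\infty$,
\beq
\cK\ge\frac{N^2-\sum_pn_p^2}{CNM}\ge\frac{\eta\nu}C\gg M.
\eeq
So $\Psi$ comes from some $J_p$, and after a translation we may take $p=0$. Then $n_0\ge(1-2\eta)N$ on $\Psi$, which gives
\beq
(1-2\eta)\ev{\cV}\le\ev{\cK}.
\label{VK}
\eeq
By \Eqref{exact}, $\ev{\cG}\le CM$ as well. Thus $\Psi$ satisfies \Eqref{apriori}, and it is still an eigenvector of the lattice translations.

\emph{The sharp constant.} We take the expectation of \Eqref{Kid} in $\Psi$ and divide by $NM$. For the negative part of $\phi_t$ we use \Eqref{lscS}. For its positive part on $|k|\le d_+$ we use \Eqref{Sup}, whose error vanishes because $M^3\ev{\cG}=o(NM)$. For its positive part on $|k|>d_+$ we use \Eqref{Sbound}. This gives
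\beq
\limsup\frac{2\ev{\cK}}M\le\int_{\mathbb R^2}\phi_t(k)\big(|s_k|^2-1\big)\,d^2k+C\delta_t.
\eeq
Now $|s_k|^2-1=2v_q^2-2u_qv_q\cos2\alpha_k$. By \Eqref{poisson}, the second term drops out on summing over $G$, and the integral equals $2\int V_t(q)v_q^2\,d^2q$, where
\beq
V_t(q)=\sum_{G\neq0}e^{-\pi t(G^2-d^2)}\big[1-\cos(2\pi G\wedge q)\big].
\eeq
As $t\to\infty$, $V_t/V\to1$ uniformly and $\delta_t\to0$. Hence $\limsup\ev{\cK}/M\le\bar V$. With \Eqref{VK}, this proves \Eqref{free}.

\end{document}
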